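# The graph isomorphism problem via multipartite entanglement in strongly regular graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum harmonic oscillator is placed at each vertex of a strongly regular graph (SRG), and the entanglement of the ground state is used as an isomorphism invariant. Jafarizadeh, Eghbalifam and Nami separated several small SRGs numerically in this way, by cutting the graph between strata. We study the method when all partitions into $c$ parties and all entanglement invariants are allowed. For every $c$ we construct nonisomorphic Latin square graphs whose partitions can be paired so that the paired ground states differ by local unitaries. In particular, these graphs have the same entanglement spectra over all $2^n$ cuts, and the same multiset of spectra of induced subgraphs. We then prove that entanglement among $O(\log\log n)$ parties determines every Latin square graph on $n$ vertices. The number of parties needed for this family is therefore $(\log\log n)^{\Theta(1)}$.

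## 1 Introduction

The ground state of a network of coupled oscillators is entangled in a way that reflects the underlying graph. Cardillo et al. [1] studied the entropy shared by one node and the rest of the network. Jafarizadeh, Eghbalifam and Nami [2] divided an SRG into three strata: a reference vertex, its neighbours and the remaining vertices. They computed the entanglement between strata and showed numerically that it separates some nonisomorphic SRGs with at most 64 vertices. In [3] they applied entanglement to other cospectral graphs.

SRGs are the usual test for physical approaches to the isomorphism problem. Shiau et al. [4] and Gamble et al. [5] studied quantum walks on them. Mills et al. [6] and Brádler et al. [7] proposed invariants based on quantum measurements. The strongest general results concern the Weisfeiler–Leman algorithm, which refines colourings of tuples of vertices [8]. Dbouk et al. [9] and Novotný [10] recently proved that SRGs require tuples of length $\Theta(\log n)$ in the worst case. The lower bound already holds for Latin square graphs [10, 11].

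These results do not settle the power of entanglement. The test of [2] depends only on the spectra of vertex neighbourhoods, so it cannot separate generalized quadrangles with equal parameters. But one is free to use other cuts. There are $2^n$ of them, and each side may contain half of the vertices, so lower bounds for short tuples do not apply. One may also use more than two parties.

In this paper we allow all these choices. Two graphs are called *$c$-equivalent* if they have the same list of $c$-party ground states up to local unitaries. We prove two statements.

- For every $c$ there are nonisomorphic $c$-equivalent SRGs (Theorem 1). Hence no entanglement invariant with a bounded number of parties decides isomorphism. We know of no earlier pair of nonisomorphic graphs, regular or not, with the same multiset of spectra of induced subgraphs.
- For Latin square graphs, $c$-equivalence with $c=O(\log\log n)$ implies isomorphism (Theorem 2). Thus the pairs of [10, 11], which need tuples of logarithmic length, are separated by exponentially fewer parties.

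Let $c(n)$ be the least $c$ for which $c$-equivalence implies isomorphism among Latin square graphs with between 25 and $n$ vertices. The two theorems give

$$
\Omega\!\left(\Big(\frac{\log\log n}{\log\log\log n}\Big)^{1/6}\right)\le c(n)\le O(\log\log n). \tag{1-1}
$$

Section 2 describes the model and the graphs. Section 3 gives one sufficient and one necessary condition for two ground states to have the same entanglement. In Section 4 we calculate the numbers of sparse configurations in a Latin square from its entanglement. Section 5 contains the two theorems. The Fock space argument is in Appendix A, and a counting argument for approximate automorphisms is in Appendix B. Logarithms are to base 2.

## 2 Preliminaries

### 2.1 The model and Hamiltonian

Let $G$ be a connected $\kappa$-regular graph with vertex set $X$, adjacency matrix $A$ and Laplacian $L=\kappa I-A$. Fix any coupling $g>0$. The Hamiltonian is

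$$
H=\tfrac12\,(p^Tp+x^TVx),\qquad V=I+2gL,
$$

and its ground state is

$$
\psi(x)\propto\exp(-\tfrac12\,x^TWx) \tag{2-1}
$$

with $W=V^{1/2}$. Reference [2] uses (2-1) with $W=V$. Our results hold for both choices, and $W$ denotes either one.

The matrix $V$ is a positive multiple of $I-tA$ with $0<t<1/\kappa$. The binomial series therefore gives

$$
W_{uv}\le0\quad(u\ne v),\qquad (W^{-1})_{uv}>0\quad\text{for all }u,v. \tag{2-2}
$$

### 2.2 Local unitaries and entanglement entropy

A *$c$-partition* is an ordered partition $X=X_1\cup\dots\cup X_c$ into parties, some of which may be empty. Primes refer to a second graph $G'$.

A partition of $G$ and a partition of $G'$ are *equivalent* if $|X_j|=|X_j'|$ for all $j$, and there are unitaries $U_j:L^2(\mathbb R^{X_j})\to L^2(\mathbb R^{X'_j})$ such that

$$
U\psi=\psi',\qquad U=U_1\otimes\dots\otimes U_c .
$$

The $U_j$ need not be Gaussian. Equivalent partitions have the same Schmidt coefficients across every union of parties. They therefore have the same von Neumann and Rényi entropies, and they agree in every other entanglement invariant as well.

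The graphs $G$ and $G'$ are *$c$-equivalent* if some bijection between their $c$-partitions pairs each partition with an equivalent one. Since parties may be empty, this implies $c'$-equivalence for all $c'\le c$.

### 2.3 Strongly regular graphs and Latin squares

A graph on $n$ vertices is strongly regular with parameters $(n,\kappa,\lambda,\mu)$ if

$$
A^2=(\kappa-\mu)I+(\lambda-\mu)A+\mu J,
$$

where $J$ is the all-ones matrix.

A Latin square $\Lambda$ of order $\nu$ has three classes of $\nu$ *points*, called rows, columns and symbols. It consists of $\nu^2$ triples, called *cells*, each with one point from every class. Any two points from different classes lie in exactly one cell. An isomorphism is a bijection of points that carries cells to cells; it may permute the classes.

The *Latin square graph* has the cells as vertices, two cells being adjacent if they share a point. Its parameters are $(\nu^2,3(\nu-1),\nu,6)$. We always assume $\nu\ge5$.

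The $\nu$ cells through a point form a *line*. A cell off a line is adjacent to exactly two of its cells, and two adjacent cells have exactly two common neighbours off their line. Hence every clique with at least five vertices lies in a line. It follows that two graphs are isomorphic exactly when their squares are.

The eigenvalues of $A$ on $\mathbf 1^\perp$ are $\nu-3$ and $-3$, and $W$ takes different values on the two eigenspaces. So $W$ and $W^{-1}$ are linear combinations of $I,A,J$. Their coefficients depend only on $\nu$ and $g$, and the coefficient of $A$ is nonzero in both.

We use two published facts. For $\nu>23$, every SRG with the above parameters is a Latin square graph [12]. The number of Latin squares of order $q$ on a fixed point set is at least [13, Theorem 17.2]

$$
(q!)^{2q}\,q^{-q^2}\ \ge\ (q/e^2)^{q^2}. \tag{2-3}
$$

## 3 Entanglement in the ground state of a Latin square network

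### 3.1 Partitions with the same shadow

Given a $c$-partition of the cells, colour each pair of points from different classes by the party of the cell containing it. We call this colouring the *shadow* of the partition. Conversely, a colouring of these pairs *fits* $\Lambda$ if the three pairs in each cell have the same colour. The colourings that fit $\Lambda$ correspond bijectively to its $c$-partitions.

The shadow does not record which pairs make up a cell. The next lemma shows that entanglement does not record this either. It is an orthogonal switching, of the general kind introduced by Godsil and McKay [14].

**Lemma 1.** *Suppose that partitions of two Latin squares have the same shadow, up to a relabelling of points. Then there are orthogonal maps $O_j:\mathbb R^{X_j}\to\mathbb R^{X_j'}$ such that $O=\bigoplus_jO_j$ satisfies*

$$
OAO^T=A',\qquad O\mathbf 1=\mathbf 1. \tag{3-1}
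$$

*In particular, the partitions are equivalent.*

*Proof.* Identify the two point sets. Let $N_j$ be the incidence matrix of points against the cells in $X_j$, and put $N=(N_1\ \cdots\ N_c)$. Then $A=N^TN-3I$.

An off-diagonal entry of $N_jN_j^T$ is 1 if the pair has colour $j$, and 0 otherwise. A diagonal entry is half the number of pairs of colour $j$ at that point. Thus $N_jN_j^T=N_j'N_j'^T$, and taking traces gives $|X_j|=|X_j'|$.

Two matrices of the same size whose rows have equal Gram matrices differ by an orthogonal factor. So $N_j'=N_jO_j^T$ with $O_j$ orthogonal, which gives $A'=OAO^T$. The relations $N_j^T\mathbf 1=3\cdot\mathbf 1=N_j'^T\mathbf 1$ give $O_j\mathbf 1=\mathbf 1$.

Finally, $W'=OWO^T$. The substitution $\psi(x)\mapsto\psi(O^Tx)$ is therefore a local unitary taking $\psi$ to $\psi'$. ∎

This unitary does not depend on $g$, and it carries $H$ to $H'$. So it also identifies the excited and thermal states.

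### 3.2 Vertices preserved by a local unitary

In the other direction, suppose that $U\psi=\psi'$ for a local unitary $U$. We say that a vertex $u$ is *tied* to its *partner* $u'$ if

$$
Ux_u\psi=x_{u'}\psi',\qquad Up_u\psi=p_{u'}\psi'.
$$

**Lemma 2.** *Consider equivalent partitions of two Latin square graphs, with at least three one-vertex parties. The local unitary can be chosen so that the following hold.*

1. *The vertex of every one-vertex party is tied.*
2. *On tied vertices, the map $u\mapsto u'$ is injective and preserves parties, adjacency and nonadjacency.*
3. *Let $u,w$ be tied, and let $v\in X_j$ be adjacent to $u$ but not to $w$. If every other vertex of $X_j$ adjacent to $u$ or $w$ is tied, then $v$ is tied.*

The proof is in Appendix A. Part 3 is a variant of the graph infection rule used in quantum control [15]. Parts 1 and 2 show that $n$ parties always determine the graph, so $c(n)$ is finite.

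## 4 Calculating configuration numbers from entanglement

Put $\Sigma=\{0,\dots,\nu-1\}$. A *frame* of a Latin square graph is an ordered pair of distinct intersecting lines, together with a numbering of the first line by $\Sigma$ in which the common cell has number 0.

We regard the first line as column 0 and the second as row 0. The row and the symbol of the cell numbered $x$ receive the label $x$. Each column receives the label of its symbol in row 0. The square then becomes a *loop*, that is, a Latin square $\Lambda\subset\Sigma^3$ containing the cells

$$
a_x=(x,0,x),\qquad b_x=(0,x,x)\qquad(x\in\Sigma).
$$

We write $o=a_0=b_0$.

A triple in $\Sigma^3$ is *proper* if its entries are distinct and nonzero. The improper cells of a loop are those containing 0 and those of the form $(x,x,z)$. A *configuration* is a set of proper triples. It is *$\Delta$-sparse* if, for every $Y\subset\Sigma$, at most $\Delta|Y|$ of its triples have all their entries in $Y$.

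A *path* is a configuration $\{\beta_1,\dots,\beta_{\nu-2}\}$ in which the first and third entries of $\beta_i$ are $i$ and $i+1$, in either order. A path is 1-sparse.

Every Latin square graph has a frame whose loop contains a path. Indeed, for distinct nonzero $x,z$, the cell with row $x$ and symbol $z$ is proper unless it is $(x,x,z)$. The pairs $\{x,z\}$ that fail in both orders therefore form a matching. The complete graph on $\nu-1\ge4$ vertices minus a matching has a Hamiltonian path, and we renumber along it.

**Proposition 3.** *Let $\Delta$ be a positive integer, and let $G,G'$ be $(3\Delta+7)$-equivalent Latin square graphs. Let $F$ be a $\Delta$-sparse configuration containing a path. Then $G$ and $G'$ have equally many frames whose loop contains $F$.*

*Proof.* Fix a path in $F$. We first colour the other triples of $F$ with $3\Delta$ colours. By sparsity, any nonempty family of these triples has an entry $x$ that occurs in at most $3\Delta$ of its members. Give those members different colours, remove them, and repeat.

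A frame $\varphi$ whose loop contains $F$ now defines a partition $\mathcal P(\varphi)$ with the following $3\Delta+7$ parties:

- the single cells $o$, $a_1$ and $b_1$;
- the rest of column 0, and the rest of row 0;
- the path;
- the $3\Delta$ colour classes;
- all remaining cells, which we call the background.

The shadow of $\mathcal P(\varphi)$ depends only on the coloured configuration, because all pairs not covered by the listed cells have the background colour. By Lemma 1, all these partitions, of $G$ or of $G'$, are equivalent to one another. Also, $\mathcal P(\varphi)$ determines $\varphi$. It displays the two lines and the cell $a_1$, and the path cells then give the numbering.

It remains to show that every partition equivalent to $\mathcal P(\varphi)$ has the form $\mathcal P(\varphi')$. Once this is known, the frames to be counted are exactly the members of one equivalence class of partitions, and the proposition follows.

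By Lemma 2, the cells $o,a_1,b_1$ are tied. We apply part 3 of that lemma repeatedly.

- If $a_i$ and the earlier path cells are tied, the choice $(u,w)=(a_i,o)$ ties $\beta_i$. The choice $(\beta_i,b_1)$ then ties $a_{i+1}$. By induction, the path and column 0 are tied.
- The choice $(a_x,a_1)$ ties $b_x$ for $x\ge2$.
- Take the coloured triples in their order of removal. Suppose that $\tau$ was removed because of the entry $x$. Choose $u=a_x$ if $x$ is the row or symbol of $\tau$, and $u=b_x$ otherwise, and choose $w=o$. Any other triple of the same colour adjacent to $u$ contains $x$, so it was removed earlier. Hence $\tau$ is tied.

Thus all cells outside the background are tied. The partners of column 0 and of row 0 are cliques of size $\nu$, so they are two intersecting lines. Define $\varphi'$ by giving the partner of $a_x$ the number $x$. Adjacency forces the partner of $b_x$ to be $(0,x,x)$.

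Let $(x',y',z')$ be the partner of $(x,y,z)\in F$. Comparing neighbours in the two lines gives

$$
\{x',z'\}=\{x,z\},\qquad \{y',z'\}=\{y,z\}.
$$

Since $x,y,z$ are distinct, $(x',y',z')=(x,y,z)$. So the loop of $\varphi'$ contains $F$. Corresponding parties have equal sizes, and therefore the given partition is $\mathcal P(\varphi')$. ∎

## 5 The graph isomorphism problem in Latin square graphs

### 5.1 Nonisomorphic graphs with the same entanglement

**Theorem 1.** *For every $c\ge2$ there are nonisomorphic Latin square graphs $G,G'$ on $n$ vertices, with $\log\log n=O(c^6\log c)$, that are $c$-equivalent at every coupling. Their $c$-partitions can be paired so that (3-1) holds for each pair.*

The idea is that Latin squares of a large order $q$ outnumber their shadows. We place many different squares inside a larger one, in such a way that only the parity of their arrangement matters. Pairs that differ by a parity go back to [8]. The cancellation below is the vanishing of an antisymmetrizer in bounded dimension, as used for partition functions in [16].

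*Proof.* Put

$$
q=16c^3,\qquad M=c^{3q^2}+1.
$$

By (2-3) there are more than $2^{q^2}c^{3q^2}$ squares of order $q$. An isomorphism class contains at most $6(q!)^3<2^{q^2}/4$ of them. So we can choose pairwise nonisomorphic squares $T_0,T_*,T_1,\dots,T_M\subset\{1,\dots,q\}^3$.

Choose a prime $r$ with $M<r\le2M$, and let $\Gamma=\mathbb F_r^M$ with standard basis $\varepsilon_1,\dots,\varepsilon_M$. Let $\Omega$ be the orbit of $(1,2,\dots,M)$ under even permutations of the coordinates. These coordinates are distinct, so no odd permutation preserves $\Omega$.

For $\sigma\in S_M$ and $a,b\in\Gamma$, define

$$
T^\sigma(a,b)=\begin{cases}T_{\sigma(i)}&\text{if }(a,b)=(\varepsilon_i,0),\\ T_*&\text{if }a=0\text{ and }b\in\Omega,\\ T_0&\text{otherwise,}\end{cases}
$$

and

$$
\Lambda_\sigma=\big\{\big((a,i),(b,j),(a+b,k)\big):\ a,b\in\Gamma,\ (i,j,k)\in T^\sigma(a,b)\big\}.
$$

This is a Latin square of order $qr^M$, so $\log\log n=O(\log M)=O(c^6\log c)$. We call the subsquare with given $(a,b)$ a *slot*. Each slot covers $3q^2$ pairs of points, and each pair from different classes belongs to exactly one slot. Let $G$ and $G'$ be the graphs of $\Lambda_{\rm id}$ and $\Lambda_{(12)}$.

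*Equal entanglement.* An even coordinate permutation $\pi$, applied to all three classes, maps $\Lambda_\sigma$ to $\Lambda_{\sigma\pi^{-1}}$. Fix a class of $c$-colourings of the pairs under relabellings of the points within their classes. Let $m(\sigma)$ be the number of its members that fit $\Lambda_\sigma$. Then $m(\sigma)$ depends only on the parity of $\sigma$.

Now fix one colouring $\omega$. Since $M>c^{3q^2}$, two slots $(\varepsilon_i,0)$ and $(\varepsilon_j,0)$ carry the same colour pattern. Exchanging their contents does not affect whether $\omega$ fits. In other words, $\omega$ fits $\Lambda_\sigma$ if and only if it fits $\Lambda_{\sigma\circ(ij)}$. So $\omega$ fits $\Lambda_\sigma$ for equally many even and odd $\sigma$. Summing over the class gives

$$
0=\sum_{\sigma\in S_M}\operatorname{sgn}(\sigma)\,m(\sigma)=\frac{M!}{2}\big(m({\rm id})-m((12))\big).
$$

Thus the partitions of $G$ and $G'$ can be paired so that their shadows agree up to relabelling, and Lemma 1 applies.

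*Nonisomorphism.* We first show that the slots are the only subsquares of order $q$. Let $R,C,S\subset\Gamma$ be the projections of the rows, columns and symbols of such a subsquare. Then $R+C\subset S$ and $S-C\subset R$, so $R$ is invariant under translation by $C-C$. Every nonzero translation has order $r>q\ge|R|$. Hence $|C|=1$, and in the same way $|R|=1$.

An isomorphism from $\Lambda_{\rm id}$ to $\Lambda_{(12)}$ must therefore map slots to slots. It induces an automorphism of the addition table of $\Gamma$, regarded as a Latin square, which respects the isomorphism types of the slots.

In both squares, the slots of types $T_1,\dots,T_M$ lie in column 0 of this table, and those of type $T_*$ lie in row 0. There are at least two of each kind, so column 0 and row 0 are fixed. The automorphism is then given by permutations $f_1,f_2,f_3$ of $\Gamma$ with

$$
f_1(a)+f_2(b)=f_3(a+b),\qquad f_1(0)=f_2(0)=0.
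$$

It follows that $f_1=f_2=f_3$ and that this map is additive. It exchanges $\varepsilon_1$ and $\varepsilon_2$ and fixes the other $\varepsilon_i$, so it is a transposition of coordinates. But it must also preserve $\Omega$, which is impossible. ∎

**Corollary.** *For the graphs of Theorem 1 there is a bijection $Y\mapsto Y'$ between all vertex subsets with these properties: the cuts at $Y$ and $Y'$ have the same Schmidt coefficients, the induced subgraphs are cospectral, and so are their complements. If $c\ge3$, the test of [2], taken over all reference vertices, gives the same result on both graphs.*

*Proof.* For the first statement, apply (3-1) to the partitions with two parties.

For the second, let $X_1=\{u\}$, let $X_2$ be the neighbourhood of $u$, and let $X_3$ be the rest. The paired partition has $X_1'=\{u'\}$, and

$$
A'e_{u'}=OAe_u=O\mathbf 1_{X_2}=\mathbf 1_{X_2'}.
$$

So it is the stratification at $u'$. By (3-1), corresponding blocks of $A$ and $A'$ have the same singular values. ∎

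### 5.2 A complete invariant

**Theorem 2.** *Let $\nu$ be sufficiently large and $c\ge76\log\log\nu$. If two SRGs with parameters $(\nu^2,3(\nu-1),\nu,6)$ are $c$-equivalent at some coupling $g>0$, then they are isomorphic.*

For a permutation $\pi$ of the $3\nu$ points of a square $\Lambda$, put $e(\pi)=|\pi\Lambda\setminus\Lambda|$. We need the following bound, which is proved in Appendix B.

**Lemma 4.** *Let $\nu$ be sufficiently large, and let $P$ be a set of points. As $\pi$ ranges over the permutations with $e(\pi)\le\log^5\nu$, the set of triples of $\pi\Lambda$ contained in $P$ takes at most $(\log\nu)^{8|P|}$ values.*

In the proof of Theorem 2, Step 1 is Miller's generator argument [17]. The minimal set in Step 3 comes from the work of Müller and Nash-Williams on edge reconstruction [18, 19].

*Proof of Theorem 2.* Both graphs are Latin square graphs by [12]. Suppose that they are not isomorphic. For a loop $\Lambda$ on $\Sigma$, let $w(\Lambda)$ be the number of frames of $G$ that give $\Lambda$, minus the number of frames of $G'$ that give it. Call $\Lambda$ *admissible* if it arises from one of the graphs. No loop arises from both, so $w(\Lambda)\ne0$ for every admissible loop.

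Put $\Delta=\lceil25\log\log\nu\rceil+3$, so that $3\Delta+7\le c$. Proposition 3 says that

$$
\sum_{\Lambda\supset F}w(\Lambda)=0 \tag{5-1}
$$

for every $\Delta$-sparse $F$ containing a path. We shall contradict this.

*Step 1: few loops remain.* Take an admissible loop containing a path. Start with $K=\{0\}$. Whenever a proper cell has exactly two entries in $K$, record it and add its third entry to $K$. When there is no such cell, add any new element $s$ and call it a generator. Continue until $K=\Sigma$.

When $s$ is added, consider the cells $(s,y,z)$ with $y\in K\setminus\{0\}$. At most one has $z=0$. The others are proper, so their symbols lie outside $K\cup\{s\}$. These symbols are distinct, and they enter $K$ before the next generator. Hence $|K|-1$ at least doubles between successive generators, and there are at most $1+\log\nu$ generators.

Let $F_0$ consist of the path and the recorded cells. Each recorded cell introduced its own element, so $F_0$ is 2-sparse. A frame whose loop contains $F_0$ is determined by its two lines and the positions of the generators. So the number of admissible loops containing $F_0$ is at most

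$$
B=12\nu^{3+\log\nu}.
$$

*Step 2: the remaining loops almost coincide.* Let $\mathcal L$ be the set of these loops, and start with $F_1=\emptyset$ and $R=\emptyset$. Suppose that a proper triple $\tau$ has an entry outside $R$ and belongs to some but not all members of $\mathcal L$. Add $\tau$ to $F_1$ and its entries to $R$. Replace $\mathcal L$ by the smaller of the two subfamilies defined by $\tau\in\Lambda$ and $\tau\notin\Lambda$.

This process stops after at most $\log B$ steps, with $\mathcal L$ nonempty and $|R|=O(\log^2\nu)$. Each triple of $F_1$ introduced a new element of $R$, so $F_1$ is 1-sparse.

All loops in $\mathcal L$ now have the same proper triples among those with an entry outside $R$. Consider a position $(x,y)$ with $x,y$ distinct, nonzero and not both in $R$. The loops have the same symbol there, since it is either given by a proper triple or equal to 0. For $x\notin R$, the diagonal symbol is then the one missing from row $x$. Thus two loops in $\mathcal L$ differ in at most $|R|^2\le\log^5\nu$ cells.

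*Step 3: a sparse configuration detects the difference.* For a configuration $Z$, put

$$
s(Z)=\sum_{\Lambda\in\mathcal L,\ \Lambda\supset Z}w(\Lambda).
$$

A loop is determined by its proper cells, by the argument just given. Choose a member of $\mathcal L$ whose set of proper cells is maximal under inclusion. No other member contains that set, so $s$ is not identically zero.

Let $Z$ be minimal under inclusion with $s(Z)\ne0$. For every $E\subset Z$, inclusion–exclusion gives

$$
\sum_{\Lambda\in\mathcal L,\ \Lambda\cap Z=E}w(\Lambda)=(-1)^{|Z\setminus E|}s(Z)\ne0 .
$$

So every subset of $Z$ has the form $\Lambda\cap Z$ with $\Lambda\in\mathcal L$.

Let $Y\subset\Sigma$ be nonempty, and suppose that $b$ triples of $Z$ have all their entries in $Y$. These triples lie in a set of $3|Y|$ points, on which the loops in $\mathcal L$ show at least $2^b$ patterns.

The members of $\mathcal L$ that come from $G$ are relabellings of any one of them. By Step 2, the relabellings satisfy $e(\pi)\le\log^5\nu$. The same holds for $G'$. Lemma 4 therefore gives

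$$
2^b\le2(\log\nu)^{24|Y|},\qquad\text{so}\qquad b\le25|Y|\log\log\nu .
$$

Hence $F_0\cup F_1\cup Z$ is $\Delta$-sparse.

Finally, $\mathcal L$ consists of the admissible loops that contain $F_0$ and have a prescribed intersection with $F_1$. Expand each condition $\tau\notin\Lambda$ by inclusion–exclusion. This writes $s(Z)$ as a signed sum of left sides of (5-1), each with $F_0\subset F\subset F_0\cup F_1\cup Z$. All these terms vanish, contradicting $s(Z)\ne0$. ∎

Theorems 1 and 2 together give (1-1).

## 6 Conclusion

Ground-state entanglement does not decide isomorphism of SRGs, even when every cut is used, and no fixed number of parties repairs this. For Latin square graphs it becomes a complete invariant once the number of parties is a sufficiently large multiple of $\log\log n$. A smaller power of $\log\log n$ is necessary.

The graphs of Theorem 1 are very large, so they do not conflict with the numerical observations of [2]. Theorem 2 uses the full local unitary classes of all $c$-partitions. It does not give an efficient algorithm, and we have not shown that entropies alone would suffice. The exact exponent in (1-1), and the corresponding upper bound for other families of SRGs, remain open.

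## Appendix

## A Local unitaries and the one-particle space

We prove Lemma 2, using the real subspaces of Fock space introduced by Araki [20]. For equivalence under Gaussian local unitaries, see [21].

Identify the vector $(z\cdot x)\psi$ with $z\in\mathbb C^X$. These vectors form the one-particle space $\mathfrak h$, and $L^2(\mathbb R^X)$ is the Fock space over $\mathfrak h$ with vacuum $\psi$. We have

$$
x_u\psi=e_u,\qquad p_u\psi=iWe_u,\qquad \langle z,z'\rangle=\tfrac12z^\dagger W^{-1}z'.
$$

As a real vector space, $\mathfrak h$ is the direct sum of the spaces

$$
k_j=\{\alpha+iW\beta:\ \alpha,\beta\in\mathbb R^{X_j}\}.
$$

Put $\mathfrak m=\{\xi\in\mathfrak h:U\xi\in\mathfrak h'\}$. This is a complex subspace.

**Splitting into parties.** Let $K_j$ be the closure of the set of vectors $y\psi$, where $y$ is a bounded self-adjoint operator on party $j$. Let $Q_j$ be the projection onto $K_j$ that is orthogonal for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Since $U$ is local, $UQ_j=Q_j'U$.

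The Weyl operators of a party act irreducibly. So $K_j$ is the closed real span of the vectors $(\cos\phi)\psi$ and $(\sin\phi)\psi$, where $\phi=\alpha\cdot x+\beta\cdot p$ and $\alpha,\beta\in\mathbb R^{X_j}$. In particular $k_j\subset K_j$. For $\xi\in\mathfrak h$,

$$
\langle\xi,(\cos\phi)\psi\rangle=0,\qquad \langle\xi,(\sin\phi)\psi\rangle=e^{-\|\phi\psi\|^2/2}\langle\xi,\phi\psi\rangle .
$$

Therefore $Q_j$ acts on $\mathfrak h$ as the real orthogonal projection onto $k_j$. It follows that $Q_j\mathfrak m\subset\mathfrak m$.

The operator $\sum_jQ_j$ is positive definite on $\mathfrak h$, so it maps $\mathfrak m$ onto itself. Any $\xi\in\mathfrak m$ can thus be written as $\sum_jQ_j\eta$ with $\eta\in\mathfrak m$. The terms $Q_j\eta$ are the components of $\xi$ in the spaces $k_j$. We conclude:

$$
U\text{ maps the }k_j\text{-component of each }\xi\in\mathfrak m\text{ to the }k'_j\text{-component of }U\xi. \tag{A-1}
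$$

**One-vertex parties.** Let $\{s\}$ and $\{t\}$ be two such parties. The closed complex span of $K_s$ is the Fock space over $\mathfrak h_s=\operatorname{span}_{\mathbb C}\{e_s,We_s\}$. Its orthogonal projection $\Pi_s$ is the second quantization of the projection $\pi_s$ of $\mathfrak h$ onto $\mathfrak h_s$.

By (2-2), $\mathfrak h_s$ and $\mathfrak h_t$ are not orthogonal. They also meet only in 0. Otherwise $W(ae_s+be_t)$ would vanish outside $\{s,t\}$ for some $(a,b)\ne(0,0)$. Compare its entries at a vertex adjacent to neither of $s,t$, one adjacent only to $s$, and one adjacent only to $t$. Since the coefficient of $A$ in $W$ is nonzero, this gives $a=b=0$.

Hence $\theta=\|\pi_s\pi_t\pi_s\|$ lies strictly between 0 and 1. On the $d$-particle space, $\Pi_s\Pi_t\Pi_s$ has norm $\theta^d$. Its largest eigenvalue below 1 is therefore $\theta$, and the eigenspace lies in $\mathfrak h_s$. The same description holds for $G'$, and $U$ intertwines the two operators. So $\mathfrak m$ contains a nonzero $\xi\in\mathfrak h_s$.

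At least one of $Q_s\xi$ and $Q_s(i\xi)$ is nonzero; call it $\eta$. The form $\operatorname{Im}\langle\cdot,\cdot\rangle$ is nondegenerate on $k_s$, because $[x_s,p_s]=i$. So $Q_s(i\eta)$ is nonzero and real orthogonal to $\eta$. These two vectors span $k_s$, and thus $k_s\subset\mathfrak m$.

In the bases obtained by normalizing $x_s\psi,p_s\psi$ and their counterparts, $U:k_s\to k'_s$ is a rotation $R_s$. This is because $U$ preserves both the real and imaginary parts of the inner product. The normalizing constants are the same in the two graphs.

By (2-2), the real Gram matrix between the bases at $s$ and $t$ is $\operatorname{diag}(\alpha,-\beta)$ with $\alpha>0$ and $\beta\ge0$. Hence

$$
\operatorname{diag}(\alpha,-\beta)=R_s^T\operatorname{diag}(\alpha',-\beta')R_t .
$$

Put $D=\operatorname{diag}(1,-1)$. The symmetric traceless parts of the two sides give $(\alpha+\beta)D=(\alpha'+\beta')DR_sR_t$, so $R_sR_t=I$.

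There are at least three one-vertex parties, so the rotations are all $I$ or all $-I$. In the second case, compose $U$ with the parity $x\mapsto-x$, which is local and fixes $\psi'$. This proves part 1.

Part 2 follows from unitarity and (A-1). For adjacency, note that $\langle e_u,e_v\rangle=\frac12(W^{-1})_{uv}$ takes different values on adjacent and nonadjacent pairs.

**Propagation.** Say that real vectors $f,f'$ are *matched* if $Uf=f'$ and $U(Wf)=W'f'$. A vertex $u$ is tied to $u'$ exactly when $e_u$ and $e_{u'}$ are matched. Matching is linear, and it has three further properties.

- Matched vectors satisfy $f\cdot f=f'\cdot f'$, since $\langle f,Wf\rangle=\frac12f\cdot f$.
- Their restrictions to corresponding parties are matched. Apply (A-1) to $f$ and to $iWf$.
- If both are orthogonal to $\mathbf 1$, then $Af$ and $A'f'$ are matched. On $\mathbf 1^\perp$, both $A$ and $W^2$ are affine functions of $W$, with the same coefficients in the two graphs.

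Under the hypothesis of part 3, restrict $A(e_u-e_w)$ to $X_j$. The result is matched with an integer vector. It equals $e_v$ plus an integer combination of basis vectors of tied vertices. Subtracting that combination shows that $e_v$ is matched with an integer vector of length one, that is, with some $\pm e_{v'}$. By (2-2), both $\langle e_u,e_v\rangle$ and $\langle e_{u'},e_{v'}\rangle$ are positive, so the sign is $+$. Thus $v$ is tied. ∎

## B Approximate automorphisms

We prove Lemma 4. Brailovsky, Pasechnik and Praeger [22] showed that a set moved only slightly by every element of a group is close to an invariant set. Our permutations do not form a group, so we average over a slowly growing product set instead.

**There are few approximate automorphisms.** We claim that at most $2^{O(\log^2\nu)}$ permutations satisfy $e(\pi)\le\nu/20$.

Call a cell *good* for $\pi$ if its image is a cell. On a good cell, the images of two points determine the image of the third. Call a column *clean* if all its cells are good. At least $0.95\nu$ columns are clean; fix one of them, $\gamma_0$.

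For a set $K$ of rows, let $K^*$ be the set of symbols that these rows have in column $\gamma_0$. Let $K_\gamma$ be the set of rows whose symbol in column $\gamma$ lies in $K^*$. Then

$$
|K_\gamma|=|K|,\qquad \sum_\gamma|K\cap K_\gamma|=|K|^2 .
$$

If $|K|\le0.6\nu$, some clean column $\gamma$ therefore has $|K\cup K_\gamma|\ge\frac43|K|$. The values of $\pi$ on $K$, $\gamma_0$ and $\gamma$ determine it on $K^*$ and $K_\gamma$.

Starting from one row, we reach $|K|>0.6\nu$ after choosing $O(\log\nu)$ clean columns. Record the initial row, these columns and all their images. There are $2^{O(\log^2\nu)}$ possible records.

Two permutations with the same record agree on $K$ and $K^*$. At most $0.1\nu$ cells fail to be good for both. Every column has more than $0.2\nu$ cells with row in $K$ and symbol in $K^*$, so the permutations agree on all columns. Every symbol lies in $|K|$ cells with row in $K$, so they agree on all symbols. They then agree on all rows. This proves the claim.

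**Averaging.** Put $t=\log^5\nu$ and $\mathcal S=\{\pi:e(\pi)\le t\}$. Since $e(\pi\rho)\le e(\pi)+e(\rho)$, the claim bounds $|\mathcal S^j|$ whenever $jt\le\nu/20$. The sets $\mathcal S^j$ increase with $j$. For large $\nu$ there is therefore a $j=O(\log^2\nu)$ with

$$
|\mathcal S^{j+1}|\le\tfrac76|\mathcal S^j|.
$$

For a triple $\tau$ of points, let $f(\tau)$ be the fraction of $\rho\in\mathcal S^j$ for which $\tau\in\rho\Lambda$. If $\pi\in\mathcal S$, then $f(\pi^{-1}\tau)$ is the same average taken over $\pi\mathcal S^j$. This set has the same size as $\mathcal S^j$, and both lie in $\mathcal S^{j+1}$. Hence

$$
|f(\pi^{-1}\tau)-f(\tau)|\le\tfrac16 . \tag{B-1}
$$

We also have $\sum_\tau|f(\tau)-1_\Lambda(\tau)|\le2jt$. So the set

$$
\mathcal D=\{\tau:\ |f(\tau)-1_\Lambda(\tau)|\ge\tfrac13\}
$$

has at most $6jt$ triples. They cover a set $P_0$ of at most $18jt$ points.

If $\pi^{-1}\tau\notin\mathcal D$, then (B-1) gives $|1_{\pi\Lambda}(\tau)-f(\tau)|<\frac12$. In that case, whether $\tau$ belongs to $\pi\Lambda$ is determined by $f(\tau)$ alone.

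For each $y\in P$, record $\pi^{-1}y$ if it lies in $P_0$, and record a blank otherwise. For each triple $\tau\subset P$, this record tells us whether $\pi^{-1}\tau\in\mathcal D$ and, if so, which triple it is. It therefore determines all triples of $\pi\Lambda$ inside $P$. For large $\nu$, the number of records is at most

$$
(18jt+1)^{|P|}\le(\log\nu)^{8|P|}. \qquad ∎
$$
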